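\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[width=5.8in,height=8.5in,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\cT}{\mathsf{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bas}{\mathrm{basic}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[A quadratic cone model for inertia groupoids]{A quadratic cone model for inertia groupoids and the de Rham theorem for inertia spaces}
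\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farsi, Pflaum, and Seaton proved that the orbit Cartan type stratifications of the loop space and the inertia space of a proper Lie groupoid are Whitney (b)-regular, and that the inertia groupoid is a sliceable, locally contractible differentiable stratified groupoid. We give a short proof. Transversally to a conjugacy class, the loop space is a quadratic cone, and the strata are the connected components of the level sets of five integer invariants. We also prove the accompanying de Rham theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The arrows of a proper Lie groupoid $\G$ with equal source and target form its \emph{loop space}, and their conjugacy classes form its \emph{inertia space}. For an orbifold one obtains the inertia orbifold. In general the loop space is singular; for a compact Lie group acting on itself by conjugation, it is the variety of commuting pairs. These spaces enter Brylinski's description of the Hochschild homology of convolution algebras \cite{Bry87,PPT20}.

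Building on their work on group actions \cite{FPS15}, Farsi, Pflaum, and Seaton \cite{FPS23} defined the \emph{orbit Cartan type stratification} of both spaces. They showed that it is Whitney (b)-regular and makes the inertia groupoid a sliceable, locally contractible differentiable stratified groupoid, and they deduced a de Rham theorem. Their proof works with Cartan subgroups throughout. It analyzes an equivalence relation on these subgroups and builds from it an auxiliary decomposition near each point. Separate arguments then show that this decomposition is independent of choices, is finite, induces the right germs, satisfies the condition of frontier, glues, and is Whitney regular.

In this paper we replace these steps by one computation. Let $g$ be a loop at $x$, let $\fh$ be the Lie algebra of its centralizer in the isotropy group $\G_x$, and let $W$ be its fixed space in the normal representation. Transversally to the conjugacy class of $g$, the loop space is the cone
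\[
 C=\{(\xi,v)\in\fh\oplus W\mid \xi v=0\}.
\]
We attach five integers to each loop: the dimension and the number of components of $\G_x$, the same two numbers for the centralizer, and $\dim W$. They are defined globally, so nothing has to be glued. On $C$ they are given by an explicit formula, which shows that the level set through the origin is a linear direct factor of $C$. The regularity statements all follow from this product structure; see Theorem \ref{thm:main}. A Cartan subgroup is used in a single paragraph, to identify our strata with those of \cite{FPS23}.

Several ideas come from earlier work. Lemma \ref{lem:descent} is the familiar starting point of descent to a centralizer, as in \cite{DV93,BG94}. That slices of the loop space are semialgebraic and stable under scaling is shown in \cite{FPS15}, and the cone for circle actions appears in \cite{PPT20}. Deducing Whitney regularity from a local product with a semialgebraic set follows the treatment of orbit spaces and symplectic quotients in \cite{Bie80,SL91,Pfl01}, and is how \cite{FPS23} handles the inertia space. Stratifications by Morita invariants are studied in \cite{CM18} and by Mol \cite{Mol}, who uses pairs of isotropy groups and a criterion close to Lemma \ref{lem:criterion}. Our Poincar\'e lemma uses the usual homotopy operator, as do \cite{PPT14,FPS23}. The contribution here is the numerical description of the strata and its computation on $C$.

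The de Rham theorem involves a choice of convention. A form is horizontal if certain contractions vanish, and one may ask that they vanish as forms on the singular space or only on each stratum. With the first convention we prove the theorem for all groupoids considered in \cite{FPS23}. With the second we prove it for all inertia groupoids and for all of those groupoids that have no zero-dimensional orbit, but not for the remaining ones; see Remark \ref{rem:horizontal}.

The paper is arranged as follows. Section \ref{sec:fund} contains the definitions, the standard results we quote, and the regularity criterion. Section \ref{sec:inertia} proves the main theorem and Section \ref{sec:derham} the de Rham theorem. The appendix, on which nothing else depends, treats the second convention. No result of \cite{FPS15,FPS23} is used.

\section{Fundamentals}\label{sec:fund}

\subsection{Differentiable stratified groupoids}
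All spaces are Hausdorff and second countable, and the manifolds underlying a Lie groupoid $\G$ have pure dimension. A \emph{reduced differentiable space} is a ringed space locally isomorphic to a locally closed subset of some $\R^n$ with the restrictions of smooth functions. Such a local isomorphism is a \emph{singular chart}.

A \emph{decomposition} is a locally finite partition into locally closed smooth submanifolds such that a piece meeting the closure of another lies in that closure. The germs of the pieces form a \emph{stratification}, and by \emph{strata} we mean the connected components of the pieces. The stratification is \emph{Whitney (b)-regular} if the following holds for distinct strata $R,S$: whenever $x_i\in R$ and $y_i\in S$ converge to the same point of $R$, the secants $\overline{x_iy_i}$ converge to $\ell$, and $T_{y_i}S\to T$, one has $\ell\subset T$. This is tested in a singular chart and does not depend on the chart \cite[Sec.~1.4]{Pfl01}.

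A smooth map is \emph{stratified} if it maps strata into strata. It is a \emph{stratified submersion} or \emph{embedding} if the induced maps between strata are submersions or embeddings. A \emph{stratified surjective submersion} is a stratified submersion which is surjective.

\begin{remark}\label{rem:onto}
The wording of \cite{FPS23} asks that each connected stratum be mapped \emph{onto} a connected stratum. For general Lie groupoids this cannot be required. It fails for the source map and the orbit map of the \v{C}ech groupoid of a cover of $\R$ by two half-lines. For compact group actions it does hold; see Remark \ref{rem:action}.
\end{remark}

The next three definitions are from \cite{FPS23}. A \emph{bisection} of a groupoid is a smooth section $\sigma$ of $s$ over a subspace such that $t\circ\sigma$ is an isomorphism onto its image. It is \emph{local} if the subspace is open.

\begin{definition}\label{def:dsg}
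A \emph{differentiable stratified groupoid} is a groupoid $\Gamma$ with open source map that satisfies the following.
\begin{enumerate}[(DSG1)]
\item $\Gamma_0$ and $\Gamma_1$ are stratified reduced differentiable spaces.
\item The structure maps are smooth and stratified. Here the space $\Gamma_2$ of composable pairs is stratified by fibered products of strata.
\item $s$ and $t$ are stratified surjective submersions, and the unit map is a stratified embedding.
\item Near any arrow $\gamma$, the preimage under $s$ of the stratum of $s(\gamma)$ lies in the stratum of $\gamma$.
\item Left translation by a bisection over a connected open subset of a stratum carries germs of strata of $\Gamma_1$ to germs of strata.
\end{enumerate}
It is \emph{structurally (b)-regular} if $\Gamma_0$, $\Gamma_1$, and $\Gamma_2$ are Whitney (b)-regular, and \emph{proper} if $(s,t)$ is proper.
\end{definition}

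\begin{definition}\label{def:slice}
A proper differentiable stratified groupoid $\Gamma$ is \emph{sliceable} if the following hold for every object $x$, with isotropy group $H$.
\begin{enumerate}[(LT1)]
\item There are an open \emph{trivializing neighborhood} $U$ of $x$, a connected closed subspace $Y\subset U$, the \emph{slice}, with a smooth $H$-action fixing $x\in Y$, and an isomorphism $\Gamma_{|U}\cong(O\times O)\times(H\ltimes Y)$. Here $O\times O$ is the pair groupoid of an open neighborhood $O$ of $x$ in its orbit.
\item Each point of $Y$ has a trivializing neighborhood inside $U$ with slice inside $Y$.
\item Each arrow with source $x$ lies on a local bisection which conjugates the restriction of $\Gamma$ to some trivializing neighborhood of $x$ isomorphically onto its restriction to one of the target.
\item One can choose $Y$ to be a stratified subspace which splits equivariantly as $Z\times R$, with $Z$ an invariant stratified subspace and $R$ the stratum of $Y$ through $x$, so that the isomorphism in (LT1) is stratified, $O$ being a single stratum.
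\end{enumerate}
\end{definition}

\begin{definition}\label{def:lc}
A sliceable groupoid is \emph{locally contractible} if every object $x$ has a slice $Y$ as in (LT4) with the following properties. It embeds equivariantly as a closed subset of an open neighborhood $\widetilde V$ of $0$ in a representation of $H$, with $x$ going to $0$ and $R$ into the fixed subspace. Moreover, there is a smooth equivariant homotopy $c_t$ of $\widetilde V$, with $c_0=0$ and $c_1=\id$, which preserves $Y$ and, for $t>0$, each of its strata.
\end{definition}

\subsection{Standard results}
We use the following facts. Representations are real, finite-dimensional, and orthogonal, and $K$ denotes a compact Lie group.
\begin{enumerate}[(F1)]
\item \emph{Linearization} \cite{Zun06}, \cite[Cor.~3.11]{PPT14}. Let $\G$ be a proper Lie groupoid and $N_x$ the representation of $\G_x$ on the normal space to the orbit at $x\in\G_0$. Over arbitrarily small neighborhoods of $x$, the groupoid $\G$ is isomorphic to $(O_x\times O_x)\times(\G_x\ltimes B)$, where $O_x$ is a ball around $x$ in its orbit and $B$ is a ball around $0$ in $N_x$.
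\item \emph{Slice theorem} \cite[Ch.~2]{DK00}. Let $K$ act on a manifold $M$. Let $f$ be a smooth $K_m$-equivariant map from a representation of $K_m$ to $M$ such that $f(0)=m$ and $df_0$ is an isomorphism onto a complement of $T_m(Km)$. Then $[a,w]\mapsto af(w)$ is an open embedding of $K\times_{K_m}D$ for all small balls $D$ around $0$.
\item \emph{Invariant theory} \cite{Sch75,Bie80}. A representation $E$ of $K$ has finitely many orbit types, each semialgebraic. Homogeneous generators of the invariant polynomials define a proper map $p\colon E\to\R^n$, with $p(0)=0$, which separates orbits. Every invariant smooth function is of the form $f\circ p$ with $f$ smooth.
\item \emph{Semialgebraic sets} \cite{BCR98,Loj65}. Polynomial images of semialgebraic sets are semialgebraic. A semialgebraic set has finitely many connected components, each semialgebraic. If $S\subset\R^n\smallsetminus\{0\}$ is a semialgebraic smooth submanifold, $z_i\in S$ tends to $0$, $\R z_i\to\ell$, and $T_{z_i}S\to T$, then $\ell\subset T$.
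\end{enumerate}

Let $L\leq K$ be closed, let $Z$ be an $L$-space, and let $\Sigma\subset K$ be a small ball through $e$ that projects diffeomorphically onto an open subset of $K/L$. Then $\Sigma\times Z$ is open in $K\times_LZ$. The arrows from $[a,z]$ to $[b,z']$ are the elements $bla^{-1}$ with $l\in L$ and $lz=z'$, so
\begin{equation}\label{eq:induce}
 \big(K\ltimes(K\times_LZ)\big)_{|\Sigma\times Z}\cong(\Sigma\times\Sigma)\times(L\ltimes Z).
\end{equation}

\subsection{A criterion for Whitney (b)-regularity}

\begin{lemma}\label{lem:criterion}
Let $\tau$ be a function from a reduced differentiable space $X$ to a set. Suppose that every point has a singular chart with image $P\times Z$, where $P\subset\R^m$ is open and connected and $Z\subset\R^n$, such that:
\begin{enumerate}[\rm(a)]
\item the point is mapped into $P\times\{0\}$;
\item in the chart, $\tau$ is a function on $Z$ alone, with finitely many level sets, all semialgebraic, one of which is $\{0\}$.
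\end{enumerate}
Then the connected components of the level sets of $\tau$ form a Whitney (b)-regular decomposition of $X$.
\end{lemma}

\begin{proof}
Near each of its points a level set is $P\times\{0\}$, so its components are locally closed submanifolds. Each of them meets a chart in a union of sets $P\times S'$, where $S'$ is one of the finitely many components of the level sets in $Z$. This gives local finiteness, and shows that each $S'$ is a semialgebraic smooth submanifold.

Let $R\neq S$ be components, and take the chart at a point of $R\cap\overline S$. Then $0\in\overline{S'}$ for some $S'$ with $P\times S'\subset S$, so $P\times\{0\}\subset\overline S$. Hence $R\cap\overline S$ is open and closed in $R$, and $R\subset\overline S$.

Finally, let $(p_i,0)\in R$ and $(q_i,z_i)\in S$ be sequences as in Whitney's condition. Passing to a subsequence, we may assume that all $z_i$ lie in one $S'$, that $\R z_i\to\ell'$, and that $T_{z_i}S'\to T'$. The limit of the secants lies in $\R^m\times\ell'$, the limit of the tangent spaces is $\R^m\times T'$, and $\ell'\subset T'$ by (F4).
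\end{proof}

\section{The inertia groupoid of a proper Lie groupoid}\label{sec:inertia}

\subsection{Statement of the results}
Let $\G$ be a proper Lie groupoid. It acts by conjugation on its \emph{loop space} $\Lambda_0\G=\{g\in\G_1\mid s(g)=t(g)\}$, a closed subspace of $\G_1$. The \emph{inertia groupoid} is $\Lambda\G=\G\ltimes\Lambda_0\G$. The \emph{inertia space} is its orbit space $|\Lambda\G|$, and $\pi\colon\Lambda_0\G\to|\Lambda\G|$ is the orbit map. A function on an open subset of $|\Lambda\G|$ is called smooth if its pullback is.

Let $g$ be a loop at $x$, and choose a linearization (F1) at $x$. Throughout this section we write
\[
 K=\G_x,\qquad V=N_x,\qquad H=Z_K(h),\qquad W=V^h,
\]
where $h\in K$ is $g$ viewed as a group element. Thus $g$ is the loop $(h,0)$ of $K\ltimes B$.

We recall the stratification of \cite{FPS23}. Choose a Cartan subgroup $\cT$ of $H$ associated to $h$. This is a closed, topologically cyclic subgroup of finite index in its normalizer, which contains $h$ and for which $h$ generates $\cT/\cT^\circ$. Let $\cT^*$ be the connected component of $h$ in $\{k\in\cT\mid V^k=W\}$. The \emph{orbit Cartan type stratification} assigns to $g$ the germ of the saturation in $\Lambda_0\G$ of
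\begin{equation}\label{eq:cartan}
 (\cT^*\times B^K)^H,
\end{equation}
and to $\pi(g)$ the germ of the image of that saturation.

For a compact Lie group $L$, put $\|L\|=(\dim L,\#\pi_0L)$. A closed subgroup $L'\leq L$ with $\|L'\|=\|L\|$ equals $L$. Define
\[
 \tau(g)=\big(\|\G_x\|,\ \|Z_{\G_x}(g)\|,\ \dim N_x^g\big)\in\N^5 .
\]
This function is invariant under conjugation, so it is also defined on $|\Lambda\G|$. The following theorem contains \cite[Thms.~6.4, 6.6, 6.19]{FPS23}.

\begin{theorem}\label{thm:main}
Let $\G$ be a proper Lie groupoid.
\begin{enumerate}[\rm(1)]
\item The connected components of the level sets of $\tau$ form a Whitney (b)-regular decomposition of $\Lambda_0\G$. It induces the orbit Cartan type stratification, which is therefore independent of all choices.
\item The inertia space is a reduced differentiable space, and the assertions of {\rm(1)} hold for it as well. The orbit map is a stratified surjective submersion.
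\item The inertia groupoid is a proper, structurally (b)-regular differentiable stratified groupoid. It is sliceable and locally contractible.
\end{enumerate}
\end{theorem}

\subsection{The local model}
Let $\fk$ and $\fh$ be the Lie algebras of $K$ and $H$.

\begin{lemma}\label{lem:descent}
For a small ball $D\subset\fh$ around $0$, the map $[a,\xi]\mapsto ahe^\xi a^{-1}$ is an open embedding $K\times_HD\to K$, and
\begin{equation}\label{eq:fixed}
 V^{he^\xi}=\{v\in W\mid\xi v=0\}\qquad\text{for all }\xi\in D.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is (F2) for the conjugation action, since $\fh=\ker(1-\operatorname{Ad}_h)$ is a complement of $\operatorname{im}(1-\operatorname{Ad}_h)$. For the second, note that $h$ and $\xi$ preserve $W$ and $W^\perp$. On $W^\perp$ the operator $h-1$ is invertible, hence so is $he^\xi-1$ for small $\xi$. On $W$ we have $he^\xi-1=(1+\xi/2!+\cdots)\,\xi$, and the first factor is invertible for small $\xi$.
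\end{proof}

Consider the representation $E=\fh\oplus W$ of $H$ and its subsets
\[
 C=\{(\xi,v)\in E\mid\xi v=0\},\qquad F=\{\xi\in\fh^H\mid\xi W=0\}\oplus V^K .
\]
The subspace $F$ is fixed by $H$, and $C$ is invariant under translation by $F$. Hence $C=F\times(C\cap F^\perp)$. Let $R\subset F$ and $B'\subset F^\perp$ be balls around $0$ with $R\times B'\subset D\times B$, and put
\[
 Z=C\cap B',\qquad Y=R\times Z,\qquad j(\xi,v)=(he^\xi,v).
\]

\begin{lemma}\label{lem:model}
The loop $g$ has an open neighborhood $U$ in $\Lambda_0\G$ with
\[
 \Lambda\G_{|U}\cong(O\times O)\times(H\ltimes Y),
\]
where $O$ is a product of balls in the orbit of $g$, and $(g,y)\in O\times Y$ corresponds to $j(y)$. The neighborhood can be taken arbitrarily small.
\end{lemma}

\begin{proof}
Over the linearizing neighborhood, $\Lambda\G$ is $(O_x\times O_x)\times\Lambda(K\ltimes B)$. By Lemma \ref{lem:descent}, $j$ extends to an equivariant open embedding $K\times_H(D\times B)\to K\times B$, and $j(\xi,v)$ is a loop exactly when $(\xi,v)\in C$. So $K\times_HY$ is open in $\Lambda_0(K\ltimes B)$. Now apply \eqref{eq:induce} and put $O=O_x\times\Sigma$.
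\end{proof}

The next lemma is the computation on which the theorem rests.

\begin{lemma}\label{lem:tau}
On $Y$, the function $\tau\circ j$ is the restriction of the function
\[
 \tau_C(\xi,v)=\big(\|K_v\|,\ \|H_{(\xi,v)}\|,\ \dim W/(\xi W+\fh v)\big)
\]
on $C$. This function has finitely many level sets, all semialgebraic. It is invariant under positive scalars and under translation by $F$, and its level set through $0$ is $F$.
\end{lemma}

\begin{proof}
Let $(\xi,v)\in Y$ and $k=he^\xi$. The isotropy group of $v$ is $K_v$. By Lemma \ref{lem:descent} we have $Z_K(k)=H_\xi$, so the centralizer of $k$ in $K_v$ is $H_{(\xi,v)}$.

The normal representation at $v$ is $(\fk v)^\perp\subset V$. By \eqref{eq:fixed}, its $k$-fixed vectors are the $w\in W$ with $\xi w=0$ and $w\perp\fk v$. Since $\xi$ is skew, the first condition says that $w\perp\xi W$. The orthogonal projection $V\to W$ is averaging over the closed group generated by $h$. As $hv=v$, it maps $\fk v$ onto $\fh v$, so the second condition says that $w\perp\fh v$. This proves the formula.

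The first two entries of $\tau_C$ are constant on orbit types, and the third is the corank of a matrix that depends linearly on $(\xi,v)$. So finiteness and semialgebraicity follow from (F3). Neither scaling nor translation by $F$ changes $K_v$, $H_{(\xi,v)}$, $\xi W$, or $\fh v$. Finally, if $\tau_C(\xi,v)=\tau_C(0)$, then $K_v=K$, $H_\xi=H$, and $\xi W=0$, which means that $(\xi,v)\in F$.
\end{proof}

\begin{example}
For the circle acting on $\mathbb C$ and $g=(1,0)$, the cone $C=\{(\theta,z)\mid\theta z=0\}$ is the union of a line and a plane. The isotropy groups separate the punctured plane from the line, and the last entry of $\tau$ separates the origin from the rest of the line.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}}
Every arrow of $\G$ lies on a local bisection $\beta$. Conjugation by $\beta$ is an isomorphism between restrictions of $\G$ to open sets. It induces an isomorphism between restrictions of $\Lambda\G$ which preserves $\tau$ and is implemented by the bisection $l\mapsto(\beta(s(l)),l)$ of $\Lambda\G$. We call these isomorphisms \emph{conjugations}.

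\subsubsection*{The loop space}
By Lemmas \ref{lem:model} and \ref{lem:tau}, the charts $U\cong(O\times R)\times Z$ satisfy the hypotheses of Lemma \ref{lem:criterion}. It remains to compare the germ of the level set through $g$ with that of the saturation of \eqref{eq:cartan}. Both sets are invariant, so it suffices to compare them in $j(Y)$.

Let $(\xi,v)\in Y$ lie in the level set, that is, in $F$. Then $\exp(\R\xi)$ centralizes $H$, and hence lies in $\cT$, because $\cT$ has finite index in its normalizer. By \eqref{eq:fixed}, the $H$-fixed path $he^{t\xi}$, $0\leq t\leq1$, lies in $\cT^*$. So $j(\xi,v)$ belongs to \eqref{eq:cartan}. Conversely, every loop in \eqref{eq:cartan} has isotropy group $K$, fixed space $W$, and a centralizer containing $H$. If $j(\xi,v)$ is conjugate to such a loop, then the subgroup $H_{(\xi,v)}\leq H$ contains a copy of $H$, so it equals $H$. Hence $\tau(j(\xi,v))=\tau(g)$. This proves (1).

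\subsubsection*{The inertia space}
The arrows of $\Lambda\G$ are the pairs $(a,l)$ with $s(a)=s(l)$. The source map is a base change of the submersion $s$, so it is open, and therefore $\pi$ is open. The map $(a,l)\mapsto(l,ala^{-1})$ is proper because $\G$ is proper. Consequently $|\Lambda\G|$ is Hausdorff.

Conjugations move every point of $\pi^{-1}\pi(U)$ into $U$. So the open set $\pi(U)$ is $Y/H$, and its smooth functions are the invariant smooth functions on $Y$. Near any orbit, such a function extends to an invariant smooth function on $E$, by cutting off and averaging. Let $p$ be the map of (F3) for the representation $F^\perp$. Then $\id_F\times p$ is such a map for $E$, and it gives a singular chart
\[
 \pi(U)\cong R\times p(Z).
\]
The level sets of $\tau$ in $p(Z)$ are the images of those in $Z$. They are semialgebraic by (F4), and one of them is $\{0\}$. So Lemma \ref{lem:criterion} applies again. Since $\pi$ is open and $\tau$ is invariant, the resulting germs are the images of those in (1). On the stratum through $g$, the map $\pi$ is locally the projection $O\times R\to R$. This proves (2).

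\subsubsection*{The groupoid axioms}
We have seen that $\Lambda\G$ is open and proper. For $i=1,2$, the space $(\Lambda\G)_i=\G_i\times_{\G_0}\Lambda_0\G$ is locally the product of a ball and an open subset of $\Lambda_0\G$, since $\G_i\to\G_0$ is a submersion. Hence it is reduced, and Lemma \ref{lem:criterion} applies to the pullback of $\tau$. This gives (DSG1) and structural (b)-regularity.

Let $L$ be a level set of $\tau$ in $\Lambda_0\G$. It is an invariant union of open submanifolds of itself, so $\Lambda\G_{|L}=\G\ltimes L$ is a Lie groupoid, possibly with components of different dimensions. Its spaces of arrows and of composable pairs are the corresponding level sets. This gives (DSG2)--(DSG4). Conjugations show that $L$ has the same dimension at conjugate loops. So for a bisection $\sigma$ as in (DSG5), the embedding $t\circ\sigma$ is open in $L$. Left translation by $\sigma$ is then a diffeomorphism between open subsets of $s^{-1}(L)$, and (DSG5) follows.

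\subsubsection*{Slices and contractibility}
The set $Y=R\times Z$ is star-shaped, and $\tau$ depends only on the $Z$-coordinate of $U$. So Lemma \ref{lem:model} gives (LT1) and (LT4), with slice $j(Y)$. Transporting a small trivializing neighborhood by a conjugation gives (LT3).

For (LT2), let $z=(\xi,v)\in Y$. By (F2) and \eqref{eq:induce}, a small ball in $v+(\fk v)^\perp$ yields a linearization of $\G$ at $v$. For this linearization, the slice of Lemma \ref{lem:model} at $j(z)$ consists of loops $(he^\xi e^\mu,v+w)$ with $\mu$ and $w$ small and $\mu$ in the Lie algebra of $H_z$. As $\mu$ commutes with $\xi$, such a loop is $j(\xi+\mu,v+w)$, and so it lies in $j(Y)$.

Finally, take $\widetilde V=R\times B'\subset E$ and $c_t(y)=ty$. This homotopy is equivariant and preserves $Y$. For $t>0$ it preserves $\tau_C$, hence each stratum. Since $R\subset E^H$, Definition \ref{def:lc} is satisfied. This proves (3). \qed

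\begin{remark}\label{rem:action}
Let $\G=G\ltimes M$ with $G$ compact. The $G$-saturation of a stratum is then a finite union of strata, open and closed in a level set. Hence $s$, $t$, and $\pi$ map strata onto strata. The saturations form a decomposition with the same germs whose pieces contain entire orbits, as stated in \cite[Thm.~6.4]{FPS23}. For any $\G$, the stratifications are Morita invariant, because weak equivalences preserve $\tau$.
\end{remark}

\section{A de Rham theorem}\label{sec:derham}

Let $X$ be a closed subset of a manifold $M$, and let $\cN\subset\Omega^\bullet(M)$ consist of the forms whose coefficients vanish on $X$. The \emph{abstract forms} on $X$ are
\[
 \Omega^\bullet(X)=\Omega^\bullet(M)/\cJ,\qquad \cJ=\cN+d\cN .
\]
They glue to a sheaf complex on any reduced differentiable space, functorially for smooth maps; see \cite{PPT17}. Contraction with a vector field whose flow preserves $X$ is defined on $\Omega^\bullet(X)$, by Cartan's formula.

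In this section $\Gamma$ is a sliceable, structurally (b)-regular, locally contractible differentiable stratified groupoid. On a trivializing neighborhood $O\times Y$, the anchors of the smooth sections of its algebroid are the combinations, with smooth coefficients, of vector fields on $O$ and fundamental vector fields of the isotropy group.

\begin{definition}\label{def:basic}
An abstract form $\omega$ on an open subset of $\Gamma_0$ is \emph{horizontal} if its contractions with these vector fields vanish. It is \emph{basic} if in addition $(t\circ\sigma)^*\omega=\omega$ for all local bisections $\sigma$ of the restricted groupoid. The basic forms on invariant open sets define a sheaf $\Omega^\bullet_\bas$ on $|\Gamma|$.
\end{definition}

\begin{theorem}[{cf.~\cite[Thm.~5.10]{FPS23}}]\label{thm:derham}
The sheaves $\Omega_\bas^\bullet$ form a fine resolution of the constant sheaf $\R$ on $|\Gamma|$. Hence the cohomology of the basic forms is naturally isomorphic to the real singular cohomology of $|\Gamma|$. In particular this holds for the inertia groupoid of every proper Lie groupoid.
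\end{theorem}

\begin{remark}\label{rem:horizontal}
In \cite{FPS23} the contraction is described as stratawise. If it is only required to vanish on each stratum, one obtains a possibly larger complex, which we treat in Appendix \ref{app}. The proof in \cite{FPS23} produces primitives that are invariant under the isotropy group and horizontal on strata. It does not check their invariance under nonconstant bisections, and that is the point to which the appendix is devoted.
\end{remark}

Suppose that a compact Lie group $A$ acts on $M$ and preserves $X$. Write $X_\zeta$ for the fundamental vector field of $\zeta\in\operatorname{Lie}A$ and $\iota_\zeta$ for contraction with it. We abbreviate $\iota_i=\iota_{\zeta_i}$ for a basis $(\zeta_i)$.

\begin{lemma}\label{lem:invariant}
Let $\omega\in\Omega^\bullet(X)$ be $A$-invariant. Then $\omega$ has an invariant representative. Moreover, let $\sigma$ be a smooth map from an open subset of $X$ to $A$, put $\Phi(y)=\sigma(y)y$, and let $\sum\alpha^i\zeta_i$ be the pullback by $\sigma$ of the left-invariant Maurer--Cartan form. Then
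\begin{equation}\label{eq:pullback}
 \Phi^*\omega=\omega+\sum_{r\geq1}\frac1{r!}\sum_{i_1,\dots,i_r}\alpha^{i_1}\wedge\dots\wedge\alpha^{i_r}\wedge\iota_{i_r}\cdots\iota_{i_1}\omega .
\end{equation}
Consequently the basic forms of $A\ltimes X$ are the invariant forms annihilated by all $\iota_\zeta$, and they form a subcomplex.
\end{lemma}

\begin{proof}
We average a representative $\tilde\omega$. Since $\cJ$ is not known to be closed, we must check that this does not change the class. Give $\cJ$ the topology of a quotient of the separable Fr\'echet space $\cN\oplus\cN$. The map $a\mapsto(a\tilde\omega-\tilde\omega,a)$ is a homomorphism $A\to\cJ\rtimes A$ of Polish groups with closed graph. Such a homomorphism is continuous \cite[9.10, 14.12]{Kec95}, so $\int_A(a\tilde\omega-\tilde\omega)\,da$ lies in $\cJ$.

Extend $\sigma$ locally to $M$. Then $d\Phi(w)=\sigma(y)_*\big(w+\sum\alpha^i(w)X_{\zeta_i}(y)\big)$ for $w\in T_yM$, and inserting this into an invariant representative gives \eqref{eq:pullback}. The description of basic forms follows, since constant maps $\sigma$ are bisections. For basic $\omega$, an invariant representative shows that $\iota_\zeta d\omega=-d\iota_\zeta\omega=0$.
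\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:derham}]
We first reduce to a compact group action. For $U\subset\Gamma_0$ open, restriction identifies the basic forms on the saturation of $U$ with those of $\Gamma_{|U}$. Indeed, by (LT3) every point of the saturation has a neighborhood that a bisection moves into $U$. Two such bisections differ by a bisection of $\Gamma_{|U}$, so the pullbacks of a basic form on $U$ glue, and the result is basic.

Take $U=O\times Y$ with $Y$ as in Definition \ref{def:lc}. Shrink $O$ and regard it as an open subset of a torus $\T^m$. Then $\Gamma_{|U}$ is also a restriction of $A\ltimes X$, where
\begin{equation}\label{eq:torus}
 A=\T^m\times H,\qquad X=\T^m\times Y\subset\T^m\times\widetilde V .
\end{equation}
So over $\pi(U)=Y/H$ the sheaf $\Omega^\bullet_\bas$ is that of $A\ltimes X$. By Lemma \ref{lem:invariant} it is a complex. Invariant bump functions on slices give partitions of unity on the paracompact Hausdorff space $|\Gamma|$, so the sheaves are fine.

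We may assume that the homotopy $c_t$ of $Y$ fixes its center $x$. Otherwise note that $c_t(x)$ stays in $R$, shrink $R$ to a ball centered at $x$, and use $(z,r)\mapsto(\operatorname{pr}_Zc_t(z,x),tr)$ instead. Every invariant neighborhood $Y'$ of $x$ in $Y$ then contains an invariant neighborhood $Y''$ with $c_t(Y'')\subset Y'$ for all $t$. Extend $c$ by the identity on $\T^m$ and put
\[
 \kappa=\int_0^1\iota_{\partial_t}c^*\,dt\colon\ \Omega^k(\T^m\times Y')\longrightarrow\Omega^{k-1}(\T^m\times Y'').
\]
Integration over $t$ preserves $\cN$ and anticommutes with $d$ up to boundary terms. So $\kappa$ is well defined, and $d\kappa+\kappa d=\id-c_0^*$. By equivariance, $\kappa$ commutes with $A$ and anticommutes with every $\iota_\zeta$, so it preserves basic forms. If $\omega$ is basic, then $c_0^*\omega$ is pulled back from a basic form on the single orbit $\T^m\times\{x\}$. It is therefore zero in positive degree and constant in degree zero. This proves exactness on stalks.

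The homotopy also shows that $|\Gamma|$ is locally contractible. On a locally contractible paracompact Hausdorff space, the cohomology of the constant sheaf is singular cohomology \cite[III.1]{Bre97}. The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Horizontality along strata}\label{app}

Let $\Gamma$ be as in Section \ref{sec:derham}, and let $\Omega^\bullet_\inv$ be the sheaf complex on $|\Gamma|$ of abstract forms invariant under all local bisections. Lemma \ref{lem:star} shows that such forms are horizontal on each stratum. So $\Omega^\bullet_\inv$ is the basic complex for the second convention of Remark \ref{rem:horizontal}.

\begin{theorem}\label{thm:weak}
If $\Gamma$ is the inertia groupoid of a proper Lie groupoid, or has no zero-dimensional orbit, then Theorem \ref{thm:derham} holds with $\Omega^\bullet_\inv$ in place of $\Omega^\bullet_\bas$.
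\end{theorem}

Fineness and the reduction to \eqref{eq:torus} are unchanged, so only the Poincar\'e lemma in positive degree is at issue. We write $\eta_\zeta=\iota_\zeta\omega$.

\begin{lemma}\label{lem:star}
A form $\omega$ on $X=\T^m\times Y$ lies in $\Omega^\bullet_\inv$ if and only if it is $A$-invariant and
\begin{equation}\label{eq:star}
 df\wedge\eta_\zeta=0\qquad\text{for all $\zeta$ and all smooth functions $f$.}
\end{equation}
In that case $X_\zeta(f)\,\eta_\zeta=0$, and $\omega$ is horizontal on every submanifold invariant under $A^\circ$. If $m>0$, then $\omega$ is basic.
\end{lemma}

\begin{proof}
Near any point, $\sigma=\exp(\varepsilon f\zeta)$ is a bisection for small $\varepsilon$, and \eqref{eq:pullback} reads $\Phi^*\omega=\omega+\varepsilon\,df\wedge\eta_\zeta$. Conversely, if a form is annihilated by all products of $r$ one-forms, then by the Leibniz rule its contractions are annihilated by all products of $r+1$. So \eqref{eq:star} makes the sum in \eqref{eq:pullback} vanish.

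Contracting \eqref{eq:star} with $X_\zeta$ gives $X_\zeta(f)\eta_\zeta=0$. On a manifold, a form annihilated by all one-forms is zero or of top degree, and a contraction of top degree is zero. If $m>0$, taking $f$ to be an angle coordinate shows that $\eta_\zeta=0$ for every $\zeta\notin\fh$, and these $\zeta$ span.
\end{proof}

It remains to treat the case $m=0$ and $X=C$ for an inertia groupoid. This takes two more lemmas. The first is a variant of a known result on commuting linear maps; cf.~\cite{BZ18}.

\begin{lemma}\label{lem:commuting}
Let $Q$ be a representation of $H^\circ$ without nonzero fixed vectors. A linear map $\varphi\colon\fh\to Q$ with $\zeta\varphi(\zeta)=0$ for all $\zeta$ is $\fh$-equivariant.
\end{lemma}

\begin{proof}
Polarization gives $a\varphi(b)=-b\varphi(a)$. Hence $\psi(a,b)=a\varphi(b)-\varphi([a,b])$ is antisymmetric, and $a\psi(a,b)=-ab\varphi(a)+[a,b]\varphi(a)=0$. So $\psi(a,b)$ is annihilated by $a$ and by $b$. For a dense set of pairs, $\exp(\R a)$ is dense in a maximal torus and $b$ has a nonzero component in each of its root planes. Then $\psi(a,b)$ is annihilated by all of $\fh$, so it vanishes.
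\end{proof}

In the second lemma, $r_t$ scales one summand of a splitting $Q\oplus Q'$ of a vector space, namely $Q$, by $t$. We assume that the ambient open set and its closed subset $X$ are preserved by $r_t$ for $0\leq t\leq1$. Let $\mathcal E$ be the Euler field of $Q$, so that the homotopy operator is $\kappa=\int_0^1t^{-1}r_t^*\iota_{\mathcal E}\,dt$.

\begin{lemma}\label{lem:scaling}
\begin{enumerate}[\rm(a)]
\item If $\beta\in\cJ$ and $r_t^*\beta=O(t^e)$, then $\int_0^1t^{-e}r_t^*\beta\,dt\in\cJ$.
\item Let $x$ be a linear function on $Q$ or on $Q'$, and let $\eta\in\Omega^\bullet(X)$. If $x\eta=0$, then $x\kappa\eta=0$. If $dx\wedge\eta=0$ and $\mathcal E(x)\eta=0$, then $dx\wedge\kappa\eta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta=\nu+d\nu'$ with $\nu,\nu'\in\cN$. The Taylor coefficients of $r_t^*\nu$ and $r_t^*\nu'$ at $t=0$ lie in $\cN$. Subtracting those of order less than $e$ from $\nu$ and $\nu'$ does not change $\beta$, and we can then integrate both terms. For (b), apply (a) to representatives of $x\,\iota_{\mathcal E}\eta=\iota_{\mathcal E}(x\eta)$ and of $dx\wedge\iota_{\mathcal E}\eta=\mathcal E(x)\eta-\iota_{\mathcal E}(dx\wedge\eta)$, with $e=2$ if $x$ lives on $Q$ and $e=1$ otherwise.
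\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Write $\fh=\fc\oplus\fs$, where $\fc$ is the center and $\fs=\bigoplus\fs_i$ is the sum of the simple ideals. Write $W=W_1\oplus Q_1$, where $W_1$ is the sum of the $\fh$-submodules that are trivial or isomorphic to some $\fs_i$. The four summands $\fc,\fs,W_1,Q_1$ are $H$-invariant, and we tacitly work in a product of small balls in them. Let $\omega\in\Omega^k_\inv$ be closed, with $k>0$.

Let $Q\subset E$ be a submodule without fixed vectors, with basis $e_i$ and coordinates $q^i$, and let $\ell$ be a linear functional on abstract forms. Since $X_\zeta(q^i)\eta_\zeta=0$, Lemma \ref{lem:commuting} shows that
\begin{equation}\label{eq:phi}
 \varphi(\zeta)=\sum_i\ell(q^i\eta_\zeta)\,e_i\quad\text{is an equivariant map }\fh\to Q.
\end{equation}

\emph{Step 1: contracting $Q_1$.} There is no nonzero equivariant map $\fh\to Q_1$, so the coordinates on $Q_1$ annihilate every $\eta_\zeta$. Scaling $Q_1$ preserves $C$, and by Lemma \ref{lem:scaling} its homotopy operator takes $\omega$ into $\Omega^{k-1}_\inv$. We may therefore assume that $\omega$ is pulled back from $C_1=C\cap(\fh\oplus W_1)$. Note that $\fc$ is a direct factor of $C_1$.

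\emph{Step 2: contracting $\fs$.} Work on $C_1$, and take $Q=\fs$ in \eqref{eq:phi}, with coordinates $\xi^a$ adapted to the simple ideals. Then $\varphi$ vanishes on $\fc$ and is a scalar on each $\fs_i$. Its trace on $\fs_i$ is $\ell$ applied to the contraction of $\omega$ with the vector field $(\xi,v)\mapsto([\xi_i,\xi],\xi_iv)$, where $\xi_i$ is the $\fs_i$-component of $\xi$. This field vanishes on $C_1$, so $\xi^a\eta_\zeta=0$.

Let $\kappa$ and $\mathcal E$ belong to the scaling of $\fs$, which preserves $C_1$. By Lemma \ref{lem:scaling}, $\kappa\omega$ satisfies \eqref{eq:star} on $C_1$. The difference $\omega-d\kappa\omega$ is pulled back from the manifold $\fc\oplus W_1$. It is thus basic by Lemma \ref{lem:star}, and has a basic primitive by Theorem \ref{thm:derham}.

\emph{Step 3: returning to $C$.} We must still show that the pullback of $\kappa\omega$ satisfies \eqref{eq:star} on $C$. So let $\eta=\eta_\zeta$, and let $q$ be a coordinate on an irreducible $\fh$-submodule $Q\subset Q_1$. We know that $dq\wedge\eta=0$ and need $dq\wedge\kappa\eta=0$. It suffices to work on the retract $C_Q=C\cap(\fh\oplus W_1\oplus Q)$. The center acts on $Q$ by a linear form $\lambda$ times an invertible operator. If $\lambda=0$, scaling $\fs$ preserves $C_Q$ and Lemma \ref{lem:scaling} applies.

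Otherwise take $\lambda$ as one of a system of orthogonal coordinates on $\fc$. Since $d\lambda\wedge\eta=0$ on $C_1$, Taylor's formula gives $\eta=d\lambda\wedge(\theta_0+\lambda\theta_1)$, where neither $\theta_i$ contains $d\lambda$ and $\theta_0$ is independent of $\lambda$. Like $\eta$, the forms $\theta_0$ and $\theta_1$ are annihilated by all $\xi^a$ and $d\xi^a$. So is $\kappa\theta_1$, by Lemma \ref{lem:scaling}. For any form $\theta$ with this property, the differential of the equation $\xi v=0$ gives
\begin{equation}\label{eq:relation}
 (\lambda\,dq+q\,d\lambda)\wedge\theta=0,\qquad\text{hence}\qquad\lambda\,dq\wedge d\lambda\wedge\theta=0.
\end{equation}
Taking $\theta=\theta_1$ and $\theta=\kappa\theta_1$, we get
\[
 dq\wedge d\lambda\wedge\theta_0=0,\qquad dq\wedge\kappa\eta=-dq\wedge d\lambda\wedge\kappa\theta_0 .
\]
Contracting the first identity with the Euler field of $Q$ gives $q\,d\lambda\wedge\theta_0=0$, so $\lambda\,dq\wedge\theta_0=0$ by \eqref{eq:relation}. The simultaneous scaling of $\fs$ and $\lambda$ preserves $C_Q$. Contracting the first identity with its Euler field $\mathcal E+\lambda\partial_\lambda$ now gives $dq\wedge d\lambda\wedge\iota_{\mathcal E}\theta_0=0$. Lemma \ref{lem:scaling}(a), for this scaling and $e=2$, yields $dq\wedge d\lambda\wedge\kappa\theta_0=0$, as required.
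\end{proof}

\end{document}
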